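\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\G{\Gamma}
\def\D{\Delta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Cohomological rigidity of real Bott manifolds]{Cohomological rigidity of real Bott manifolds among manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real Bott manifolds are known to be distinguished from one another by their cohomology rings with $\Z/2$ coefficients. We prove that the ring distinguishes a real Bott manifold from every other closed manifold of nonnegative Ricci curvature, and that any isomorphism of the rings comes from an affine diffeomorphism.

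Among flat manifolds, a single number detects the real Bott manifolds. We prove that a closed flat $n$-manifold $N$, with arbitrary holonomy group, satisfies $\dim H^1(N;\Z/2)\le n$, and that equality holds exactly when $N$ is a real Bott manifold.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a toric manifold can be read off from its fan, and so can the $\Z/2$ cohomology ring of its real part. Masuda and Suh \cite{ma-su08} asked whether the ring determines the manifold. The answer is negative for real toric manifolds in general \cite{masu10}, and counterexamples in the complex case have recently been announced \cite{fgil26}. It is affirmative for Bott manifolds \cite{chj25} and for their real analogues, which are our subject.

A \emph{real Bott manifold} of dimension $n$ is the top stage of a tower
\begin{equation}\label{tower}
M_n\longrightarrow M_{n-1}\longrightarrow\cdots\longrightarrow M_1\longrightarrow M_0=\{\text{a point}\}
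\end{equation}
in which each $M_j$ is the projectivization of a sum of two real line bundles over $M_{j-1}$. It carries a natural flat metric. Kamishima and Masuda \cite{ka-ma09} proved that two real Bott manifolds with isomorphic $\Z/2$ cohomology rings are diffeomorphic. Choi, Masuda and Oum \cite{cmo17} strengthened this by realizing every isomorphism of the rings by an affine diffeomorphism. Popko and Szczepa\'nski \cite{po-sz16} proved cohomological rigidity within another family of flat manifolds, the oriented Hantzsche--Wendt manifolds.

In each of these theorems both manifolds are assumed to belong to the family in question, and the proofs compare the matrices that describe them. One may ask what happens when only one of the two is known to be a real Bott manifold.

\medskip
\noindent
{\bf Recognition problem for real Bott manifolds.}
Suppose that a closed flat manifold, or more generally a closed manifold of nonnegative Ricci curvature, has the $\Z/2$ cohomology ring of a real Bott manifold $M$. Must it be diffeomorphic to $M$?

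\medskip
Some hypothesis on the second manifold is needed, since connected sum with a $\Z/2$ homology sphere does not change the ring. Moreover, the ring does not classify flat manifolds in general; it does not even detect their orientability (see Section~\ref{sect7}). Our main result solves the problem affirmatively. All manifolds in this paper are connected.

\begin{theo}\label{main}
Let $M$ be a real Bott manifold and let $N$ be a closed riemannian manifold of nonnegative Ricci curvature. If $H^*(M;\Z/2)$ and $H^*(N;\Z/2)$ are isomorphic as graded rings, then $N$ is flat and diffeomorphic to $M$. Moreover, every graded ring isomorphism $H^*(M;\Z/2)\to H^*(N;\Z/2)$ is induced by an affine diffeomorphism $N\to M$.
\end{theo}

The theorems of \cite{ka-ma09} and \cite{cmo17} are the case where $N$ is a real Bott manifold. We use that case, and our work lies in showing that $N$ has to be one.

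Kamishima and Masuda also characterized real Bott manifolds as the real toric manifolds with an invariant flat metric. The invariance was later removed, and the result extended to small covers, by Yu \cite{yu11} and Kuroki, Masuda and Yu \cite{kmy15}. The following characterization assumes no group action at all. It is a mod $2$ counterpart of the classical fact that $\dim H^1(N;\R)\le n$ for a closed flat $n$-manifold, with equality only for the torus.

\begin{theo}\label{main2}
Every closed flat manifold $N$ of dimension $n$ satisfies
\[
\dim H^1(N;\Z/2)\le n.
\]
Equality holds if and only if $N$ is affinely diffeomorphic to a real Bott manifold.
\end{theo}

The inequality is predicted by the conjecture of Dekimpe and Penninckx \cite{de-pe09} that $\pi_1(N)$ can be generated by $n$ elements. That conjecture is known when the holonomy group is elementary abelian \cite{de-pe09}, of odd prime power order \cite{adpp12}, or generated by two elements \cite{chun18}. For arbitrary holonomy, the best bound we know of in the literature is $2n$, see \cite{adpp12} and \cite{chun18}. Yal\c{c}\i n \cite{yalc00} proved the closely related result that $(\Z/2)^{n+1}$ cannot act freely on the $n$-torus. To our knowledge, the inequality in general and the description of the equality case are new. We do not prove the conjecture of Dekimpe and Penninckx, but we obtain its analogue for $H_1(N;\Z)$ (Corollary~\ref{H1}).

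Curvature enters Theorem~\ref{main} only through the splitting theorem of Cheeger and Gromoll. The underlying statement is homotopy theoretic.

\begin{theo}\label{main3}
Let $M$ be a real Bott manifold and let $X$ be a connected CW complex whose fundamental group is finitely generated and virtually abelian. Then every graded ring isomorphism $H^*(M;\Z/2)\to H^*(X;\Z/2)$ is induced by a map $X\to M$ which is surjective on fundamental groups.
\end{theo}

Section~\ref{sect2} collects the known results that we use. In Section~\ref{sect3} we bound the elementary abelian quotients of a Bieberbach group by means of a Lefschetz number. In Section~\ref{sect4} we determine when the bound is attained, assuming that the holonomy group is a $2$-group. In Section~\ref{sect5} we show that a certain feature of the cohomology ring of a real Bott manifold is inherited along a tower of double coverings. These results are combined in Section~\ref{sect6} to prove the three theorems. Section~\ref{sect7} gives examples in dimension three which show the limits of the theorems, and Section~\ref{sect8} contains an application to free actions.

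\section{Real Bott manifolds and crystallographic groups}\label{sect2}

From now on, cohomology has $\Z/2$ coefficients unless others are shown. For a group $\G$ and a prime $p$ we put
\[
d_p(\G)=\dim H_1(\G;\Z/p).
\]
We write $\Phi(\G)$ for the subgroup generated by all squares in $\G$. It contains the commutator subgroup, and $\G/\Phi(\G)=H_1(\G;\Z/2)$. The Hirsch length of a virtually polycyclic group $\G$ is denoted by $h(\G)$.

Let $A=(A^i_j)$ be a strictly upper triangular $n\times n$ matrix over $\Z/2$. Let $\G(A)$ be the group generated by the motions
\begin{equation}\label{si}
s_i(u_1,\dots,u_n)=\big((-1)^{A^i_1}u_1,\dots,(-1)^{A^i_n}u_n\big)+\tfrac12e_i
\end{equation}
of $\R^n$ for $i=1,\dots,n$, where $e_1,\dots,e_n$ is the standard basis. By \cite[Sections 2 and 3]{ka-ma09}, the group $\G(A)$ acts freely, the real Bott manifolds of dimension $n$ are exactly the quotients $M(A)=\R^n/\G(A)$, and
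\begin{equation}\label{ring}
H^*(M(A))=\Z/2[x_1,\dots,x_n]\Big/\Big(x_j^2+x_j\sum_{i<j}A^i_jx_i\ \Big|\ j=1,\dots,n\Big)
\end{equation}
with $\deg x_j=1$. The square-free monomials form a basis of this ring. The element $s_i^2$ is the translation by $e_i$, and $\Phi(\G(A))=\Z^n$.

\begin{theo}[{\cite[Theorem 1.1]{cmo17}}]\label{CMO}
Every graded ring isomorphism $H^*(M(A))\to H^*(M(B))$ is induced by an affine diffeomorphism $M(B)\to M(A)$.
\end{theo}

A \emph{crystallographic group} of dimension $m$ is a discrete cocompact group $\D$ of isometries of $\R^m$. It is a \emph{Bieberbach group} if it is torsion-free, that is, if it acts freely. We use the following classical facts, see \cite{char86} and \cite[Chapter 3]{wolf77}.

\begin{enumerate}
\item[(B1)] The translations in $\D$ form a lattice $L$ of finite index, which contains every abelian subgroup of finite index. The group $G=\D/L$ of linear parts is the \emph{holonomy group}.
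\item[(B2)] A group containing $\Z^m$ with finite index maps onto a crystallographic group of dimension $m$, with finite kernel. If it is torsion-free, it is therefore isomorphic to a Bieberbach group of dimension $m$.
\item[(B3)] Every isomorphism between the fundamental groups of two closed flat manifolds is induced by an affine diffeomorphism.
\end{enumerate}

We say that $\D$ is \emph{irreducible} if $L\otimes\Q$ is an irreducible (in particular, nonzero) $\Q G$-module.

\begin{lemm}\label{quot}
Let $U$ be an irreducible summand of $L\otimes\Q$. Then $\D$ maps onto an irreducible crystallographic group of dimension $\dim U$ whose holonomy group is a quotient of $G$.
\end{lemm}

\begin{proof}
Write $L\otimes\Q=U\oplus W$ as $\Q G$-modules. The group $\D$ acts by isometries on $\R^m/(W\otimes\R)\cong U\otimes\R$. The image of $L$ is a lattice spanning $U$ over $\Q$, and it has finite index in the image of $\D$. Hence the image of $\D$ is crystallographic, and its holonomy group is the image of $G$ in $\GL(U)$.
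\end{proof}

Finally we state the consequence of the splitting theorem that we need.

\begin{theo}[\cite{ch-gr71}]\label{CG}
Let $N$ be a closed riemannian manifold of nonnegative Ricci curvature. Then its universal covering is isometric to $N_0\times\R^k$ for some $k\ge0$ and some closed manifold $N_0$, and $\pi_1(N)$ contains $\Z^k$ with finite index.
\end{theo}

\section{Elementary abelian quotients}\label{sect3}

In this section we prove the inequality in Theorem~\ref{main2}. The argument works for every prime and for virtually polycyclic groups. It is an induction along crystallographic quotients, in the spirit of Calabi's reduction of flat manifolds (see \cite[Section 3.6]{wolf77}). These quotients may have torsion, and the next lemma shows that a finite subgroup accounts for any excess in their rank. Its two ingredients, the averaging formula for Lefschetz numbers and their divisibility by sizes of orbits, are both classical.

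\begin{lemm}\label{lef}
Let $\D$ be a crystallographic group of dimension $m$, and suppose that some $\gamma\in\D$ has a linear part $z$ with $\det(I-z)\ne0$. Let $\phi\colon\D\to V$ be an epimorphism onto a finite abelian $p$-group. Then $\D$ has a finite subgroup $F$ with
\[
|V:\phi(F)|\le 2^m,
\]
and the inequality is strict unless $\Ker\phi$ consists of translations.
\end{lemm}

\begin{proof}
Put $K=\Ker\phi$. The group $V$ acts on the orbit space $Y=\R^m/K$. We compute the Lefschetz number $\lambda$ of $\phi(\gamma)\colon Y\to Y$ in two ways.

Let $L_K$ be the lattice of translations in $K$, and let $H=K/L_K$ be the holonomy group of $K$. Then $Y$ is the quotient of the torus $\R^m/L_K$ by $H$, so $H_i(Y;\R)=(\Lambda^i\R^m)^H$, and $\phi(\gamma)$ acts on this space by $\Lambda^iz$. The projection of $\Lambda^i\R^m$ onto the invariants is $|H|^{-1}\sum_{g\in H}\Lambda^ig$. Hence
\begin{equation}\label{average}
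\lambda=\frac1{|H|}\sum_{g\in H}\sum_{i=0}^m(-1)^i\tr\Lambda^i(zg)=\frac1{|H|}\sum_{g\in H}\det(I-zg).
\end{equation}
For an orthogonal matrix $w$ of size $m$ we have $0\le\det(I-w)\le2^m$, and the upper bound is attained only at $w=-I$. The term $g=I$ in \eqref{average} is positive, and at most one term equals $2^m$. Therefore
\begin{equation}\label{bound}
0<\lambda\le2^m,\quad\text{and}\quad\lambda<2^m\ \text{ if $H$ is nontrivial}.
\end{equation}

Next, the Dirichlet domains of a $\D$-orbit decompose $\R^m$ into compact convex polytopes. Take the barycentric subdivision, and orient each simplex by ordering its vertices according to the dimensions of the corresponding faces. The group $\D$ permutes the oriented simplices, and the stabilizer $\D_\sigma$ of a simplex $\sigma$ is finite and fixes $\sigma$ pointwise. Thus $Y$ is a finite CW complex whose oriented cells are permuted by $V$, and the stabilizer of the image of $\sigma$ is $\phi(\D_\sigma)$. By the Hopf trace formula,
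\[
\lambda=\sum_i(-1)^i\,\#\{\text{$i$-cells of $Y$ fixed by $\phi(\gamma)$}\}.
\]
Since $V$ is abelian, the cells fixed by $\phi(\gamma)$ form a union of $V$-orbits. Choose $\sigma$ so that the size $|V:\phi(\D_\sigma)|$ of its orbit is smallest among all cells. The sizes of the orbits are powers of $p$, so the smallest divides all of them, and hence divides $\lambda$. By \eqref{bound}, $F=\D_\sigma$ has the required properties.
\end{proof}

\begin{lemm}\label{descent}
Let $\G$ be a virtually polycyclic group and let $\phi\colon\G\to V$ be an epimorphism onto an elementary abelian $p$-group. Suppose that $\G$ maps onto an irreducible crystallographic group $\D$ of dimension $m$ whose holonomy group is a $p$-group. Then $\G$ has a subgroup $\G'$ with
\[
h(\G')=h(\G)-m\quad\text{and}\quad\dim V\le d_p(\G')+m,
\]
and the inequality is strict if $m\ge2$.
\end{lemm}

\begin{proof}
Let $\rho\colon\G\to\D$ be the given epimorphism. Then $\phi$ induces an epimorphism $\bar\phi$ from $\D$ onto $\bar V=V/\phi(\Ker\rho)$. We claim that $\D$ has a finite subgroup $F$ such that $c=\dim\bar V/\bar\phi(F)$ satisfies $c\le m$, with $c<m$ if $m\ge2$.

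Let $L$ and $G$ be the lattice and the holonomy group of $\D$. If $G$ is trivial, then $\D=\Z$ and we take $F$ trivial. Otherwise, the $p$-group $G$ has a central element $z\ne I$. The fixed subspace of $z$ in $L\otimes\Q$ is a proper submodule, so it is zero. Lemma~\ref{lef} gives a finite subgroup $F$ with $p^c\le2^m$, whence $c\le m$. If $c=m$, then $p=2$ and equality holds in Lemma~\ref{lef}, so $\Ker\bar\phi\subset L$. Then $G$ is a quotient of $\bar V$, hence an elementary abelian $2$-group. Its irreducible rational representations have dimension one, so $m=1$. This proves the claim.

Put $\G'=\rho^{-1}(F)$. It contains $\Ker\rho$ with finite index, so $h(\G')=h(\G)-m$. Moreover $\phi(\G')$ has codimension $c$ in $V$ and dimension at most $d_p(\G')$.
\end{proof}

\begin{prop}\label{rank}
If $\G$ is a torsion-free virtually polycyclic group, then $d_p(\G)\le h(\G)$ for every prime $p$.
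\end{prop}

\begin{proof}
We use induction on $h(\G)$. If $h(\G)=0$, then $\G$ is trivial. Otherwise, let $P$ be a poly-$\Z$ normal subgroup of finite index. Then $\G/[P,P]$ is infinite, finitely generated and virtually abelian. By (B2), $\G$ maps onto a crystallographic group of positive dimension. Let $\G_0\subset\G$ be the inverse image of a Sylow $p$-subgroup of its holonomy group.

Since $|\G:\G_0|$ is prime to $p$, the group $\G_0$ maps onto $V=H_1(\G;\Z/p)$. By Lemma~\ref{quot}, it also maps onto an irreducible crystallographic group, of dimension $m\ge1$ say, whose holonomy group is a $p$-group. Lemma~\ref{descent} and the inductive hypothesis give a subgroup $\G'$ of $\G_0$ with
\[
d_p(\G)=\dim V\le d_p(\G')+m\le h(\G')+m=h(\G).\qedhere
\]
\end{proof}

The minimal number of generators of a finitely generated abelian group is the maximum over $p$ of the dimensions of its reductions mod $p$. So we obtain the following.

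\begin{coro}\label{H1}
If $N$ is a closed flat manifold of dimension $n$, or more generally a closed aspherical $n$-manifold with virtually polycyclic fundamental group, then $H_1(N;\Z)$ is generated by $n$ elements.
\end{coro}

For flat manifolds and odd $p$, Proposition~\ref{rank} also follows from \cite{adpp12} by passing to a Sylow subgroup of the holonomy group. The prime $2$ is the one that matters here.

\section{The case of equality}\label{sect4}

In this section only, we call a Bieberbach group $\G$ of dimension $n$ \emph{extremal} if its holonomy group is a $2$-group and $d_2(\G)=n$. The groups $\G(A)$ are extremal, and we shall see that there are no others. The main step is the following.

\begin{lemm}\label{trivial}
Let $\G$ be extremal and put $K=\Phi(\G)$. Then $K$ is a lattice of translations, and $\G$ acts trivially on $K/2K$ by conjugation.
\end{lemm}

\begin{proof}
We use induction on the dimension $n$, the case $n=0$ being empty. Let $L$ and $G$ be the lattice and the holonomy group of $\G$, and let $\phi\colon\G\to V=\G/K$ be the quotient map.

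Suppose that $L\otimes\Q$ has an irreducible summand of dimension $m\ge2$. Lemmas~\ref{quot} and~\ref{descent} and Proposition~\ref{rank} give a subgroup $\G'$ with
\[
n=\dim V<d_2(\G')+m\le(n-m)+m,
\]
which is absurd. So $G$ is diagonalizable over $\Q$ and is an elementary abelian $2$-group. It follows that $2L\subset K\subset L$, which proves the first assertion.

By Lemma~\ref{quot}, there is an epimorphism $\rho\colon\G\to\D$ onto a crystallographic group of dimension one. Either $\D=\langle\tau\rangle$ is infinite cyclic, or $\D$ is the infinite dihedral group generated by two reflections $r_1,r_2$, in which case we put $\tau=r_1r_2$. In both cases
\begin{equation}\label{imageK}
\rho(K)=\Phi(\D)=\langle\tau^2\rangle\cong\Z.
\end{equation}
Put $K'=K\cap\Ker\rho$. In the cyclic case let $\G_1=\Ker\rho$, and in the dihedral case let $\G_i=\rho^{-1}(\langle r_i\rangle)$ for $i=1,2$.

The group $\G_i$ is torsion-free, and $\G_i\cap L$ is a free abelian normal subgroup of rank $n-1$ whose index is a power of $2$. By (B1) and (B2), $\G_i$ is isomorphic to a Bieberbach group of dimension $n-1$ whose holonomy group is a $2$-group. The group
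\[
V/\phi(\G_i)\cong\D/\rho(\G_i)\Phi(\D)
\]
has order two, so $\phi(\G_i)=\G_i/(\G_i\cap K)$ has dimension $n-1$. On the other hand, $\Phi(\G_i)\subset\G_i\cap K$, and $d_2(\G_i)\le n-1$ by Proposition~\ref{rank}. Hence $\G_i$ is extremal and $\Phi(\G_i)=\G_i\cap K$. Since $\rho(\G_i)$ is finite, \eqref{imageK} shows that $\G_i\cap K=K'$. By the inductive hypothesis,
\begin{equation}\label{ind}
K'=\Phi(\G_i),\quad\text{and $\G_i$ acts trivially on $K'/2K'$.}
\end{equation}

We claim that the whole of $\G$ acts trivially on $K'/2K'$. In the dihedral case this follows from \eqref{ind}, because $\G_1$ and $\G_2$ generate $\G$. In the cyclic case, $K'$ is generated by the elements $x^2$ with $x\in\G_1$. For $g\in\G$ write $gxg^{-1}=kx$. The commutator $k$ lies in $K\cap\G_1=K'$, so by \eqref{ind}
\[
gx^2g^{-1}=k\,(xkx^{-1})\,x^2\equiv x^2\pmod{2K'}.
\]
This proves the claim.

Finally, choose $\gamma\in\G$ with $\rho(\gamma)=\tau$. By \eqref{imageK}, $K$ is generated by $K'$ and $\gamma^2$. For $g\in\G$ we have $\rho(g\gamma g^{-1})=\tau^\epsilon$ with $\epsilon=\pm1$. Write $g\gamma g^{-1}=k\gamma^\epsilon$. Then $\rho(k)=1$, and $\phi(k)=0$ because $V$ is an elementary abelian $2$-group. So $k\in K'$, and the claim gives
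\[
g\gamma^2g^{-1}=k\,(\gamma^\epsilon k\gamma^{-\epsilon})\,\gamma^{2\epsilon}\equiv\gamma^{2\epsilon}\equiv\gamma^2\pmod{2K}.
\]
Thus $\G$ acts trivially on $K/2K$.
\end{proof}

\begin{prop}\label{extremal}
An extremal group of dimension $n$ is isomorphic to $\G(A)$ for some strictly upper triangular $n\times n$ matrix $A$ over $\Z/2$.
\end{prop}

\begin{proof}
Let $\G$ be extremal, and put $K=\Phi(\G)$ and $V=\G/K\cong(\Z/2)^n$. By Lemma~\ref{trivial}, the linear parts $g$ of the elements of $\G$ are commuting involutions (or the identity) with $(g-I)K\subset2K$. So the maps $(I+g)/2$ are commuting idempotent endomorphisms of $K$. Consequently $K$ has a basis of common eigenvectors. In the corresponding coordinates, $K=\Z^n$ and each $\gamma\in\G$ acts by
\[
u_j\mapsto(-1)^{\alpha_j(\gamma)}u_j+c_j(\gamma)\qquad(j=1,\dots,n),
\]
where $\alpha_j\colon\G\to\Z/2$ is a homomorphism and $c_j(\gamma)\in\R$.

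We may arrange that all $c_j(\gamma)$ lie in $\frac12\Z$. Indeed, if $\alpha_j(\gamma)=0$, then $2c_j(\gamma)=c_j(\gamma^2)\in\Z$. If $\alpha_j\ne0$, fix $\gamma_j$ with $\alpha_j(\gamma_j)=1$, and shift the origin of the $j$-th coordinate so that $c_j(\gamma_j)=0$. For any $\gamma$ with $\alpha_j(\gamma)=1$ we then have $c_j(\gamma)=c_j(\gamma\gamma_j)\in\frac12\Z$. Now $\beta_j=2c_j\bmod2$ is a homomorphism $\G\to\Z/2$, and we regard $\alpha_j$ and $\beta_j$ as linear forms on $V$.

We claim that
\begin{equation}\label{free}
\text{each nonzero $v\in V$ has $\alpha_j(v)=0$ and $\beta_j(v)=1$ for some $j$.}
\end{equation}
Otherwise, a lift of $v$ acts on each coordinate by a reflection or by an integer translation. Multiplying it by a suitable element of $K=\Z^n$, we obtain a nontrivial element of $\G$ with a fixed point. This is impossible.

By \eqref{free}, $\beta_1,\dots,\beta_n$ is a basis of the dual of $V$. Let $v_1,\dots,v_n$ be the dual basis and put $A^i_j=\alpha_j(v_i)$. Applying \eqref{free} to $\sum_{i\in S}v_i$, we see that every nonempty subset $S$ of $\{1,\dots,n\}$ contains an index $j$ with
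\begin{equation}\label{sum}
\sum_{i\in S}A^i_j=0\quad\text{in $\Z/2$}.
\end{equation}
We conclude by a variant of \cite[Lemma 3.3]{ma-pa08}. Consider the directed graph with an arc from $i$ to $j$ when $A^i_j=1$. By \eqref{sum} for singletons, it has no loops. If it had a directed cycle, let $S$ be the vertex set of a shortest one. There would be no arcs within $S$ other than those of the cycle, so the sum in \eqref{sum} would be $1$ for all $j\in S$. Hence there is no directed cycle, and after a permutation of the coordinates $A$ is strictly upper triangular.

The motion $s_i$ in \eqref{si} is a lift of $v_i$, and $s_1^2,\dots,s_n^2$ generate $K$. Therefore $\G=\G(A)$ in these coordinates.
\end{proof}

\section{Cohomology rings of double coverings}\label{sect5}

To apply Proposition~\ref{extremal} we must extract a Bieberbach group from a cohomology ring. For this we isolate a property of the ring \eqref{ring} which passes to suitable coverings.

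Let $R$ be a commutative graded $\Z/2$-algebra with $R^0=\Z/2$. We say that $R$ is \emph{triangular of height $n$} if $\dim R=2^n$ and $R$ is generated by elements $x_1,\dots,x_n$ of degree one with
\[
x_j^2\in(x_1,\dots,x_{j-1})\qquad(j=1,\dots,n).
\]
For $j=1$ this means $x_1^2=0$. We call $(x_1,\dots,x_n)$ a \emph{triangular system}. The ring \eqref{ring} is triangular of height $n$.

\begin{lemm}\label{ann}
A triangular system $(x_1,\dots,x_n)$ is a basis of $R^1$. If $n\ge1$, the annihilator of $x_1$ is the ideal $(x_1)$, and both $(x_1)$ and $R/(x_1)$ have dimension $2^{n-1}$.
\end{lemm}

\begin{proof}
Put $R_j=R/(x_1,\dots,x_j)$. Since $x_j^2=0$ in $R_{j-1}$, multiplication by $x_j$ induces a surjection $R_j\to x_jR_{j-1}$. Hence $\dim R_{j-1}\le2\dim R_j$. As $\dim R_0=2^n$ and $\dim R_n=1$, all these inequalities are equalities and all the surjections are bijective. In particular $x_j\ne0$ in $R_{j-1}$, so the $x_j$ are linearly independent. The case $j=1$ gives the remaining assertions.
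\end{proof}

\begin{lemm}\label{double}
Let $X$ be a connected CW complex such that $R=H^*(X)$ has a triangular system $(x_1,\dots,x_n)$ with $n\ge1$. Let $q\colon Y\to X$ be the double covering defined by $x_1$. Then $Y$ is connected, and $H^*(Y)$ has a triangular system of the form $(q^*x_2,\dots,q^*x_n,y)$.
\end{lemm}

\begin{proof}
The space $Y$ is connected because $x_1\ne0$. By Lemma~\ref{ann}, the Gysin sequence of $q$ reduces to an exact sequence of graded $R$-modules
\[
0\longrightarrow R/(x_1)\stackrel{q^*}\longrightarrow H^*(Y)\stackrel{q_!}\longrightarrow(x_1)\longrightarrow0,
\]
where $q_!$ is the transfer, which preserves degrees. Thus $\dim H^*(Y)=2^n$. Choose $y\in H^1(Y)$ with $q_!y=x_1$. Then $H^*(Y)=q^*R+(q^*R)y$, so $H^*(Y)$ is generated by $q^*x_2,\dots,q^*x_n,y$. Since $q^*x_1=0$, we have $(q^*x_j)^2\in(q^*x_2,\dots,q^*x_{j-1})$ for $j\ge2$. Finally $y^2=q^*a+(q^*b)y$ with $a\in R^2$ and $b\in R^1$, so $y^2\in(q^*x_2,\dots,q^*x_n)$.
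\end{proof}

\begin{lemm}\label{frattini}
Let $X$ be a connected CW complex such that $H^*(X)$ is triangular of height $n$, and put $\pi=\pi_1(X)$. Then $|\pi:\Phi(\pi)|=2^n$, and the cohomology ring of the covering corresponding to $\Phi(\pi)$ is again triangular of height $n$.
\end{lemm}

\begin{proof}
The first assertion holds because $\dim H^1(X)=n$ by Lemma~\ref{ann}. Apply Lemma~\ref{double} $n$ times, each time to the system produced by the previous step. The $j$-th step kills the pullback of $x_j$. We obtain a connected covering of degree $2^n$ whose cohomology ring is triangular of height $n$, and on which all of $H^1(X)$ vanishes. Its fundamental group is therefore contained in $\Phi(\pi)$, and the two subgroups are equal because they have the same index.
\end{proof}

\section{A map to a real Bott manifold}\label{sect6}

The results of Sections~\ref{sect4} and~\ref{sect5} meet in the following lemma.

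\begin{lemm}\label{map}
Let $X$ be a connected CW complex whose fundamental group is finitely generated and virtually abelian. If $H^*(X)$ is triangular of height $n$, then there are a real Bott manifold $M(B)$ of dimension $n$ and a map $f\colon X\to M(B)$ which is surjective on fundamental groups and induces an isomorphism on $\Z/2$ cohomology.
\end{lemm}

We first deduce the three theorems from the lemma, and then prove it.

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $M=M(A)$ and let $\psi\colon H^*(M(A))\to H^*(X)$ be an isomorphism. By \eqref{ring}, $H^*(X)$ is triangular, so Lemma~\ref{map} provides a map $f\colon X\to M(B)$. By Theorem~\ref{CMO}, $(f^*)^{-1}\psi=g^*$ for a diffeomorphism $g\colon M(B)\to M(A)$. The map $g\circ f$ induces $\psi$ and is surjective on fundamental groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi\colon H^*(M)\to H^*(N)$ be an isomorphism, and put $n=\dim M$. Comparing the top nonzero degrees, we see that $\dim N=n$. By Theorem~\ref{CG}, the universal covering of $N$ is isometric to $N_0\times\R^k$, and $\pi_1(N)$ contains $\Z^k$ with finite index. By Theorem~\ref{main3}, $\psi=f^*$ for a map $f\colon N\to M$ such that $f_*\colon\pi_1(N)\to\pi_1(M)$ is surjective. Hence
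\[
n\ge k=h(\pi_1(N))\ge h(\pi_1(M))=n.
\]
So $N_0$ is a point and $N$ is flat. The kernel of $f_*$ has Hirsch length zero, and $\pi_1(N)$ is torsion-free, so $f_*$ is an isomorphism. By (B3) it is induced by an affine diffeomorphism. This diffeomorphism is homotopic to $f$ because $M$ is aspherical, so it induces $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The inequality is a case of Proposition~\ref{rank}, and real Bott manifolds attain equality by \eqref{ring}. Conversely, suppose that $\dim H^1(N)=n$. Let $q\colon N'\to N$ be the covering which corresponds to a Sylow $2$-subgroup of the holonomy group. Its degree is odd, so $q^*\colon H^*(N)\to H^*(N')$ is injective by the transfer. Since $\dim H^1(N')\le n$, the map $q^*$ is bijective in degree one and $\pi_1(N')$ is extremal. By Proposition~\ref{extremal} and (B3), $N'$ is diffeomorphic to a real Bott manifold. Its cohomology ring is generated in degree one, so $q^*$ is an isomorphism. Now Theorem~\ref{main} shows that $N$ is affinely diffeomorphic to a real Bott manifold.
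\end{proof}

It remains to prove Lemma~\ref{map}. Comparing the cohomology of a space with that of a group along a tower of finite coverings is a familiar device, found for example in Serre's discussion of good groups \cite[I.2.6]{serr97}.

\begin{proof}[Proof of Lemma~\ref{map}]
Put $P_0=\pi_1(X)$ and $P_{j+1}=\Phi(P_j)$, and let $X_j$ be the covering of $X$ corresponding to $P_j$. By Lemma~\ref{frattini}, each $H^*(X_j)$ is triangular of height $n$, and $|P_j:P_{j+1}|=2^n$. Put
\[
P_\infty=\bigcap_jP_j,\qquad\G=P_0/P_\infty,\qquad\G_j=P_j/P_\infty.
\]
The $\G_j$ are normal subgroups of $\G$ with trivial intersection, $\G_{j+1}=\Phi(\G_j)$, and $|\G_j:\G_{j+1}|=2^n$. We shall show that $\G$ is extremal.

\smallskip
\emph{Step 1: $\G_j\cong\Z^n$ for large $j$.}
Let $C$ be an abelian normal subgroup of finite index in $\G$. The decreasing sequence of subgroups $C\G_i$ is constant from some index $l$ on. For $i\ge l$ we have $\G_l\subset C\G_i$, and hence $[\G_l,\G_l]\subset\G_i$. So $\G_l$ is a finitely generated abelian group, and $\G_{l+i}=2^i\G_l$. These subgroups have trivial intersection, so $\G_l$ has no odd torsion. Therefore $\G_j$ is free abelian for large $j$. Its rank is $n$ because $|\G_j:2\G_j|=2^n$. We fix such a $j$.

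\smallskip
\emph{Step 2: comparison of cohomology.}
Let $f\colon X\to B\G$ be a map inducing the quotient homomorphism $P_0\to\G$. It lifts to a map $f_j\colon X_j\to B\G_j$ of regular coverings with group $\G/\G_j$, and $B\G_j$ is homotopy equivalent to the $n$-torus. Since $f_j$ is surjective on fundamental groups, $f_j^*$ is injective in degree one. Both first cohomology groups have dimension $n$, so it is bijective in degree one. As $H^*(X_j)$ is generated in degree one, $f_j^*$ is surjective. Both rings have dimension $2^n$, so $f_j^*$ is an isomorphism.

Let $\G'$ be any subgroup with $\G_j\subset\G'\subset\G$, and let $X'$ be the corresponding covering of $X$. The map $f_j$ induces an isomorphism between the $E_2$-terms of the Cartan--Leray spectral sequences of $X_j\to X'$ and $B\G_j\to B\G'$. Hence the lift of $f$ induces an isomorphism
\begin{equation}\label{compare}
H^*(B\G')\cong H^*(X').
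\end{equation}
In particular, $f^*$ is an isomorphism.

\smallskip
\emph{Step 3: $\G$ is torsion-free.}
Suppose not. Since $\G_j$ is torsion-free and $\G/\G_j$ is a $2$-group, $\G$ contains an element $t$ of order two. The group $\G'=\G_j\rtimes\langle t\rangle$ retracts onto $\langle t\rangle$, so $H^k(B\G')\ne0$ for all $k\ge0$. On the other hand, a subgroup of a finite $2$-group is reached by a chain of subgroups of index two, so $X'\to X$ is a composition of double coverings. The cohomology of $X$ vanishes in large degrees, and by the Gysin sequence the same holds for $X'$. This contradicts \eqref{compare}.

\smallskip
By Steps 1 and 3 and (B2), $\G$ is isomorphic to a Bieberbach group of dimension $n$. By (B1), its holonomy group is a quotient of the $2$-group $\G/\G_j$. Also $d_2(\G)=n$ because $|\G:\G_1|=2^n$. So $\G\cong\G(B)$ for some $B$ by Proposition~\ref{extremal}, and we may take $B\G=M(B)$. By Step 2, $f$ is the required map.
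\end{proof}

\section{Examples in low dimension}\label{sect7}

The first homology groups of the ten closed flat $3$-manifolds are listed below, in the notation of \cite[Section 3.5]{wolf77}. The manifolds $\mathcal G_i$ are orientable and the $\mathcal B_i$ are not.
\[
\begin{array}{c|c|c||c|c|c}
N&H_1(N;\Z)&\dim H^1&N&H_1(N;\Z)&\dim H^1\\ \hline
\mathcal G_1&\Z^3&3&\mathcal G_6&(\Z/4)^2&2\\
\mathcal G_2&\Z\oplus(\Z/2)^2&3&\mathcal B_1&\Z^2\oplus\Z/2&3\\
\mathcal G_3&\Z\oplus\Z/3&1&\mathcal B_2&\Z^2&2\\
\mathcal G_4&\Z\oplus\Z/2&2&\mathcal B_3&\Z\oplus(\Z/2)^2&3\\
\mathcal G_5&\Z&1&\mathcal B_4&\Z\oplus\Z/4&2
\end{array}
\]
Theorem~\ref{main2} singles out $\mathcal G_1,\mathcal G_2,\mathcal B_1,\mathcal B_3$. These are indeed the four real Bott manifolds of dimension three found in \cite[Section 7]{ka-ma09}.

\medskip
\noindent
{\bf Rigidity fails when $\dim H^1=n-1$.}
By Theorems~\ref{main} and~\ref{main2}, a closed flat $n$-manifold with $\dim H^1=n$ is determined among flat manifolds by its cohomology ring. The value $n$ cannot be lowered for any $n\ge3$.

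Let $N$ be $\mathcal G_6$ or $\mathcal B_2$. Every class in $H^1(N)$ lifts to $H^1(N;\Z/4)$, so its Bockstein, which is its square, vanishes. If $x,y$ is a basis of $H^1(N)$, then $xy\cdot x=xy\cdot y=0$, and so $xy=0$ by Poincar\'e duality. Thus the only nonzero products in positive degrees are given by the perfect pairing $H^1\times H^2\to H^3$, and the two rings are isomorphic. By the K\"unneth formula, the flat manifolds
\[
\mathcal G_6\times(S^1)^{n-3}\quad\text{and}\quad\mathcal B_2\times(S^1)^{n-3}
\]
have isomorphic cohomology rings, with $\dim H^1=n-1$. Only the first is orientable.

\medskip
\noindent
{\bf Rigidity fails for almost flat manifolds.}
Let $N$ be the principal circle bundle over $(S^1)^2$ with Euler number $4$. Its Euler class vanishes mod $2$, so $H^*(N)$ is a free $H^*((S^1)^2)$-module on $1$ and a class of degree one. Since $H_1(N;\Z)=\Z^2\oplus\Z/4$, all classes of degree one have square zero, as above. Hence $H^*(N)\cong H^*((S^1)^3)$. But $H^1(N;\Z)$ has rank two, so no map $N\to(S^1)^3$ induces an isomorphism on $H^1$.

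The manifold $N$ is a nilmanifold and so is almost flat. Therefore Theorem~\ref{main} does not extend to almost nonnegative curvature, and ``virtually abelian'' cannot be replaced by ``nilpotent'' in Theorem~\ref{main3}. The same example shows that the description of equality in Theorem~\ref{main2} does not extend to all the groups of Proposition~\ref{rank}.

\begin{rema}
By Theorem~\ref{main2} and the enumeration of real Bott manifolds in \cite{cmo17}, the number of diffeomorphism classes of closed flat $n$-manifolds with $\dim H^1=n$ is
\[
1,\ 2,\ 4,\ 12,\ 54,\ 472,\ 8512,\ 328416\qquad\text{for $n=1,\dots,8$}.
\]
We do not know whether Theorem~\ref{main2} holds for all closed manifolds of nonnegative Ricci curvature. Our proof of Theorem~\ref{main} uses the multiplication in cohomology to show that $N$ is flat.
\end{rema}

\section{Free actions on flat manifolds}\label{sect8}

A real Bott manifold $M(A)$ is the quotient of the torus $\R^n/\Z^n$ by a free action of $\G(A)/\Z^n\cong(\Z/2)^n$. The following extends the bound of Yal\c{c}\i n \cite{yalc00} for $p=2$ from tori to all flat manifolds, and shows that real Bott manifolds account for all free actions of maximal rank.

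\begin{theo}
If $(\Z/2)^r$ acts freely and continuously on a closed flat manifold $N$ of dimension $n$, then $r\le n$. If $r=n$, then $N$ is a torus and the orbit space is homotopy equivalent to a real Bott manifold. If moreover the action is isometric, the orbit space is affinely diffeomorphic to a real Bott manifold.
\end{theo}

\begin{proof}
The orbit space is a closed aspherical manifold, so its fundamental group $\G$ is torsion-free. There is an exact sequence
\[
1\longrightarrow\pi_1(N)\longrightarrow\G\longrightarrow(\Z/2)^r\longrightarrow1.
\]
By (B2), $\G$ is isomorphic to a Bieberbach group of dimension $n$, and Theorem~\ref{main2} gives $r\le d_2(\G)\le n$. If $r=n$, the same theorem shows that $\G\cong\G(A)$ for some $A$. Comparing indices, we get $\pi_1(N)=\Phi(\G)\cong\Z^n$. The remaining assertions follow from asphericity and (B3).
\end{proof}

\end{document}
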